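\documentclass[11pt]{amsart}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{bm,mathtools,amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\k}{\kappa}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\fX}{\mathsf{X}}
\newcommand{\fY}{\mathsf{Y}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\TT}{\mathfrak{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Cusps and multistationarity in reversible networks]{On the necessity of cusp points for multistationarity in reversible mass action networks}
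\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cusp point guarantees multistationarity. We prove the converse for every reversible mass action network: if the network admits two positive equilibria on a stoichiometric class then, for some rate constants, it has a nondegenerate cusp point on the same class, unfolded by the rate constants of a single reversible reaction. There is no restriction on size, molecularity or conservation laws, and no genericity assumption. We also show that every fold can be continued, by scaling down the thermodynamic driving forces, to a degenerate equilibrium which is not a fold. Both results extend to reversible enzyme kinetics. Both fail for weakly reversible networks: we construct a cycle of reactions of deficiency two which admits three positive equilibria, but whose degenerate equilibria are all nondegenerate folds.

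\vspace{0.5cm}
\noindent
{\bf MSC.} 37G10, 92E20, 34C23, 58K05
\end{abstract}

\maketitle

\section{Introduction}

Bifurcation theory is one of the main tools for proving that a reaction network admits multiple equilibria. A fold produces two equilibria, and a cusp produces three. Examples of this approach include the proof of bistability in the dual futile cycle \cite{HR}, structural conditions for folds \cite{Vassena}, and the classification of bifurcations in small networks \cite{BBH}. Recently Banaji \cite{Banaji}, building on \cite{BF}, showed that fold and cusp conditions in mass action networks can be checked on Gale dual equations, and deduced that several classes of networks forbid cusps.

It is natural to ask how much of multistationarity such methods can see. Does a multistationary network have to contain a cusp? The belief that hysteresis is organised by a cusp goes back to catastrophe theory \cite{Zeeman}. The closest general result we know of is due to Rand and S\'aez \cite{RS}. They prove that a generic two-parameter family with finitely many equilibria and periodic orbits, whose only bifurcations over the boundary of a parameter disc are the two folds of an S-shaped curve, has a cusp or a fold--Hopf point inside the disc. For a given network, neither the genericity nor the boundary behaviour is available in advance. In fact there are networks with three nondegenerate equilibria and no fully unfolded cusp \cite[Section 6.1]{Banaji}.

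We show here that this cannot happen in {\bf reversible} networks, namely those in which every reaction is accompanied by its reverse. Thermodynamic consistency requires this of any network of elementary reactions. Our main result, Theorem~\ref{thm:main}, is that on any positive stoichiometric class of a reversible mass action network,
\begin{center}
\emph{multistationarity is possible if and only if there is a nondegenerate cusp point\\ unfolded by the rate constants.}
\end{center}
Thus ruling out cusps in such a network rules out multistationarity altogether. The theorem concerns the equilibrium set. It supplies the cusp conditions which are visible in the dual equations (B0, B2, B4 and B5 of \cite{Banaji}), but makes no claim about the remaining eigenvalues; see Corollary~\ref{cor:dynamic}.

The idea of the proof is to minimise the thermodynamic driving force over all degenerate equilibria. The minimum may be approached only as some reactions become infinitely fast or slow, so we work in a compactification which includes these limits. At a suitable minimiser, the first-order optimality conditions force a cusp. The second-order conditions, together with the fact that each reaction runs in the direction of its affinity, force the cusp to be nondegenerate.

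We give two further results. Theorem~\ref{thm:cont} locates a higher degeneracy on every connected component of the set of degenerate equilibria. Theorem~\ref{thm:weak} shows that reversibility cannot be relaxed to weak reversibility. Its proof uses the dual equations of \cite{Banaji,BF}.

Section~\ref{secexamples} contains two examples, and Section~\ref{secprelim} recalls fold and cusp conditions. The compactification is constructed in Section~\ref{seclimit}, and the results on reversible networks are proved in Section~\ref{secmain}. Section~\ref{secweak} treats weakly reversible networks, and Section~\ref{seccor} gives consequences and open questions.

\section{Motivating examples}
\label{secexamples}

The first example displays the extremal principle behind the proof.

\begin{example}
\label{ex:schlogl}
The Schl\"ogl network \cite{Schlogl}, $\mathsf{0} \rightleftharpoons \fX$, $2\fX \rightleftharpoons 3\fX$, gives rise to
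\[
\dot x = \k_1^+ - \k_1^-x + \k_2^+x^2 - \k_2^-x^3\,.
\]
The affinity of its one cycle is $\mathcal{A} := \ln\big(\k_1^-\k_2^+/(\k_1^+\k_2^-)\big)$. If there is a degenerate positive equilibrium, then the cubic has three positive roots $x_1,x_2,x_3$, counted with multiplicity, and
\[
\ee^{\mathcal{A}} = (x_1+x_2+x_3)\left(\frac1{x_1}+\frac1{x_2}+\frac1{x_3}\right) \geq 9\,,
\]
with equality exactly when the roots coincide. So the degenerate equilibria of least affinity are the cusp points.
\end{example}

In the second example, a cusp is found without any computation.

\begin{example}
The network
\[
\fX \to \mathsf{0}\,,\quad \mathsf{0} \to \fX+\fY\,,\quad \fX+\fY \to 3\fX\,,\quad 2\fX \to 3\fX
\]
admits two nondegenerate positive equilibria, but forbids cusp bifurcations \cite[Example 1 and Section 6.1]{Banaji}. By Corollary~\ref{cor:completion}, the network obtained by adding the four reverse reactions has a nondegenerate cusp point unfolded by its rate constants.
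\end{example}

\section{Preliminaries}
\label{secprelim}

\subsection{Notation}
We write $\R^n_+$ for the positive orthant, $\bm 1$ for a vector of ones, $e_i$ for the standard basis vectors, and $D_v$ for the diagonal matrix with diagonal $v$. The entrywise product is denoted by $\circ$. Logarithms, exponentials and quotients of vectors are also taken entrywise.

\subsection{Fold and cusp points}
\label{secLS}
Let $G(z,\lambda)$ be a smooth family of maps between $r$-dimensional spaces, and let $G(z_0,\lambda_0)=0$. This zero is {\bf degenerate} if $J:=G_z(z_0,\lambda_0)$ is singular. Suppose that $\ker J$ is one-dimensional, and choose a vector $c \notin \im J$ and a linear form $\ell$ which is nonzero on $\ker J$. By the implicit function theorem, the equations
\begin{equation}
\label{eq:LS}
G(z,\lambda) = \varphi\, c\,, \qquad \ell(z-z_0)=s
\end{equation}
define smooth functions $z(s,\lambda)$ and $\varphi(s,\lambda)$ near $(0,\lambda_0)$. This is Lyapunov--Schmidt reduction \cite{GS}. Nearby zeros of $G$ correspond to zeros of $\varphi$, and degenerate zeros to solutions of $\varphi=\varphi_s=0$. The vector $z_s(0,\lambda_0)$ spans $\ker J$.

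Let $\eta(s)$ be the covector which satisfies $\eta(s)\cdot c=1$ and annihilates the image of $\ker\ell$ under $G_z(z(s,\lambda_0),\lambda_0)$. It is smooth in $s$, and $\eta(0)$ annihilates $\im J$. Since $z_\lambda$ takes values in $\ker \ell$, differentiating \eqref{eq:LS} gives
\begin{equation}
\label{eq:philambda}
\varphi_\lambda(s,\lambda_0) = \eta(s)\cdot G_\lambda(z(s,\lambda_0),\lambda_0)\,.
\end{equation}

We call $(z_0,\lambda_0)$ a {\bf fold point} if $\varphi_{ss}\neq0$ at $(0,\lambda_0)$. We call it a {\bf nondegenerate cusp point, unfolded by $\lambda_1,\lambda_2$}, if at $(0,\lambda_0)$
\begin{equation}
\label{eq:cusp}
\varphi_{ss}=0\,,\qquad \varphi_{sss}\neq0\,,\qquad \varphi_{\lambda_1}\varphi_{s\lambda_2}-\varphi_{\lambda_2}\varphi_{s\lambda_1}\neq0\,.
\end{equation}
In the terminology of \cite[Section 3.4]{Banaji}, the assumption on $\ker J$ is B0, and the three conditions in \eqref{eq:cusp} are B2, B4 and B5. They do not depend on the choices made, and are unaffected by changes of coordinates or by multiplying $G$ by an invertible matrix. Near a point satisfying \eqref{eq:cusp} there are fold points, and parameter values with three nondegenerate zeros \cite{GS,Kuznetsov}.

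\section{Reversible mass action systems: original and limiting equations}
\label{seclimit}

\subsection{Basic definitions}
A reversible network on $n$ species consists of $m$ reversible reactions $y_i \rightleftharpoons y_i'$, where $y_i \neq y_i'$ lie in $\mathbb{Z}^n_{\geq0}$. Let $\gamma_i:=y_i'-y_i$, let $\Gamma$ be the $n\times m$ matrix with columns $\gamma_i$, and let $S:=\im\Gamma$ and $r:=\dim S$. With rate constants $\k=(\k^+,\k^-)\in\R^{2m}_+$, the mass action system is
\begin{equation}
\label{eq:ODE}
\dot x = g(x,\k):=\sum_{i=1}^m \gamma_i\big(\k_i^+x^{y_i}-\k_i^-x^{y_i'}\big)\,.
\end{equation}
Throughout Sections~\ref{seclimit} and \ref{secmain} we fix such a network, and a {\bf positive stoichiometric class} $\mX=(\bar x+S)\cap\R^n_+$, where $\bar x\in\R^n_+$. Equilibria, degeneracy, folds and cusps always refer to the restriction of \eqref{eq:ODE} to $\mX$. As $\im g_\k=S$, every fold point is unfolded by the rate constants.

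Let $\xi(\k):=\ln(\k^+/\k^-)$. The vector of {\bf affinities} at $x$ is $w:=\xi(\k)-\Gamma^\top\ln x$, so that the net rate of reaction $i$ is $\k_i^-x^{y_i'}(\ee^{w_i}-1)$. With $\Pi$ the orthogonal projection of $\R^m$ onto $\ker\Gamma$, define the {\bf drive}
\[
\Theta(w):=\tfrac12|\Pi w|^2\,.
\]
Adding an element of $\im\Gamma^\top$ to $w$ does not change $\Theta$. In particular, the drive equals $\Theta(\xi(\k))$ and is independent of $x$.

\subsection{The limiting equations}
Define the following compact subsets of the Grassmannians of $(m-r)$-dimensional subspaces of $\R^m$ and of $r$-dimensional subspaces of $\R^n$:
\[
\KK:=\overline{\{D_d^{-1}\ker\Gamma\,:\,d\in\R^m_+\}}\,,\qquad \TT:=\overline{\{D_x^{-1}S\,:\,x\in\mX\}}\,.
\]
The first is the closure of a positive torus orbit, as studied in \cite{GGMS}; we need only that it is compact and invariant under positive diagonal matrices. For $u\in\R^n$ and $a,b\in\R^m$, define $j(u;a,b)\in\R^m$ by
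\begin{equation}
\label{eq:j}
j_i(u;a,b):=\ee^{b_i+y_i'\cdot u}\big(\ee^{a_i-\gamma_i\cdot u}-1\big)\,.
\end{equation}
The {\bf limiting equations} associated with $(\mK,\mT)\in\KK\times\TT$ are
\begin{equation}
\label{eq:lim}
j(\ln(\bm1+\tau);a,b)\in\mK\,,\qquad \tau\in\mT\,,\quad \bm 1+\tau\in\R^n_+\,.
\end{equation}
We regard them as asking for the zeros of a map from an open subset of $\mT$ to $\R^m/\mK$, with parameters $\lambda=(a,b)$. Both spaces have dimension $r$.

Call $(\mK,\mT)$ {\bf physical} if $\mK=D_d^{-1}\ker\Gamma$ and $\mT=D_{x_0}^{-1}S$ for some $d\in\R^m_+$ and $x_0\in\mX$. In this case the substitution
\begin{equation}
\label{eq:subs}
x=x_0\circ(\bm1+\tau)\,,\qquad \k_i^+=d_i\,\ee^{a_i+b_i}x_0^{-y_i}\,,\qquad \k_i^-=d_i\,\ee^{b_i}x_0^{-y_i'}
\end{equation}
gives $g=\Gamma D_d\,j$, and $\Gamma D_d$ induces an isomorphism $\R^m/\mK\to S$. So for a physical pair, \eqref{eq:lim} is the equilibrium equation on $\mX$ in other coordinates.

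A {\bf state} is a triple $(\mK,\mT,w)\in\KK\times\TT\times\R^m$ with $\ee^w-\bm1\in\mK$. Equivalently, $\tau=0$ solves \eqref{eq:lim} at $(a,b)=(w,0)$. The linearisation at this solution is the map $\mT\to\R^m/\mK$ induced by $L_w$, where
\[
(L_wq)_i:=(\ee^{w_i}-1)\,y_i'\cdot q-\ee^{w_i}\,\gamma_i\cdot q\,.
\]
A {\bf kernel vector} of the state is a nonzero $q\in\mT$ with $L_wq\in\mK$. A {\bf cokernel vector} is a nonzero $\eta\in\mK^\perp$ orthogonal to $L_w\mT$. One exists if and only if the other does, and the state is then {\bf degenerate}. The states, and the degenerate states, form closed sets. Taking $x_0=x$ and $d_i=\k_i^-x^{y_i'}$ in \eqref{eq:subs}, every equilibrium $(x,\k)$ on $\mX$ defines a state in which $w$ is its vector of affinities.

\begin{lemma}[Recentring]
\label{lem:recentre}
Let $\tau$ be a degenerate solution of \eqref{eq:lim} at $(a,b)$, and let $u=\ln(\bm1+\tau)$. Then there is a degenerate state $(D^{-1}\mK,\mT',a-\Gamma^\top u)$, where $D$ is a positive diagonal matrix.
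\end{lemma}
\begin{proof}
Let $D$ have diagonal entries $\ee^{b_i+y_i'\cdot u}$, and let $\mT':=D_{\bm1+\tau}^{-1}\mT$. To see that $\mT'\in\TT$, choose $x^k\in\mX$ with $D_{x^k}^{-1}S\to\mT$, and $\tau^k\in D_{x^k}^{-1}S$ with $\tau^k\to\tau$. For large $k$ the points $\tilde x^k:=x^k\circ(\bm1+\tau^k)$ lie in $\mX$, and $D_{\tilde x^k}^{-1}S\to\mT'$.

The affine bijection $\mT'\to\mT$, $\tau'\mapsto\tau+(\bm1+\tau)\circ\tau'$, becomes $u'\mapsto u+u'$ in logarithmic coordinates. Moreover, $j(u+u';a,b)=D\,j(u';a-\Gamma^\top u,0)$. So the two systems are equivalent, with $\tau$ corresponding to $\tau'=0$.
\end{proof}

\subsection{Sign conditions and compactness}
The next lemma shows that the sign constraints of thermodynamics survive in the limit. It is close in spirit to the uniform bounds on scaled projections in \cite{Stewart}, and part (c) is related to the bounds on affinities in \cite{LDB}.

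\begin{lemma}
\label{lem:sign}
Let $\mK\in\KK$ and $\mT\in\TT$.
\begin{itemize}
\item[(a)] Suppose that $z\in\im\Gamma^\top$ and $v\in\mK$ satisfy $z_iv_i>0$ whenever $z_i\neq0$. Then $z=0$. In particular, $\R^m=\mK\oplus\im\Gamma^\top$.
\item[(b)] $\Gamma^\top$ maps $\mT$ isomorphically onto $\im\Gamma^\top$.
\item[(c)] For each $C$, the states with $\Theta(w)\leq C$ form a compact set. If a state has $\Theta(w)=0$, then $w=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Choose $d^k\in\R^m_+$ and $v^k\to v$ with $d^k\circ v^k\in\ker\Gamma$. Then $\sum_i z_id_i^kv_i^k=0$. For large $k$, each term with $z_i\neq0$ is positive, so $z=0$. Taking $v=z$ shows that $\mK\cap\im\Gamma^\top=\{0\}$, and these subspaces have complementary dimensions.

(b) Let $q\in\mT$ with $\Gamma^\top q=0$. Choose $x^k\in\mX$ and $q^k\to q$ with $x^k\circ q^k\in S$. Then $\sum_l q_lx_l^kq_l^k=0$, and as before $q=0$. Both spaces have dimension $r$.

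(c) It suffices for compactness to bound $w$. Otherwise there are states with $\Theta(w^k)\leq C$, $|w^k|\to\infty$ and $w^k/|w^k|\to z$, where $0\neq z\in\im\Gamma^\top$. For large $k$, this contradicts (a) with $v=\ee^{w^k}-\bm1$. If $\Theta(w)=0$, apply (a) with $z=w$ and $v=\ee^w-\bm1$.
\end{proof}

Given $\mK\in\KK$, we call reaction $i$
\begin{itemize}
\item {\bf equilibrated} if $v_i=0$ for all $v\in\mK$;
\item {\bf negligible} if $e_i\in\mK$;
\item {\bf active} otherwise.
\end{itemize}
The first two types arise, for example, as $d_i\to\infty$ and $d_i\to0$ respectively. The types are unchanged when $\mK$ is multiplied by a positive diagonal matrix, and each of the first two is a closed condition on $\mK$. In any state, $w_i=0$ for every equilibrated reaction.

\begin{lemma}
\label{lem:active}
In a degenerate state, $w_i\neq0$ for some active reaction $i$.
\end{lemma}
\begin{proof}
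Suppose not, and let $q$ be a kernel vector. Then $w_i=0$ unless $i$ is negligible. So $L_wq+\Gamma^\top q$ is supported on negligible reactions, and lies in $\mK$. Hence $\Gamma^\top q\in\mK$, and Lemma~\ref{lem:sign}(a),(b) give $q=0$, a contradiction.
\end{proof}

The last lemma of this section uses standard arguments; compare \cite{HJ,CFMW}.

\begin{lemma}
\label{lem:proper}
\begin{itemize}
\item[(a)] As $\k$ ranges over a compact subset of $\R^{2m}_+$, the equilibria on $\mX$ remain in a compact subset of $\mX$.
\item[(b)] If $\xi(\k)=0$, there is at most one equilibrium on $\mX$, and no degenerate one.
\item[(c)] If there are two equilibria on $\mX$ at $\k$, then there is a degenerate equilibrium on $\mX$ at some $\k'$ with $\xi(\k')=t\,\xi(\k)$, $t\in(0,1]$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:sign}(c), $w$ is bounded, and hence so is $\Gamma^\top\ln x$. As $x-\bar x\in S$, there is a constant $C$ such that
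\[
\sum_l(x_l-\bar x_l)(\ln x_l-\ln\bar x_l)\leq C\,|x-\bar x|\,.
\]
Each term on the left is nonnegative and grows superlinearly as $x_l\to\infty$, so $x$ is bounded. Each term also tends to infinity as $x_l\to0$, so $x$ is bounded away from the boundary of the orthant.

(b) By Lemma~\ref{lem:sign}(c), every equilibrium has $w=0$, and so is nondegenerate by Lemma~\ref{lem:active}. It also satisfies $\ln x\in S^\perp$. Two such points $x,x'\in\mX$ satisfy $(x-x')\cdot(\ln x-\ln x')=0$, so $x=x'$.

(c) Keep $\k^-$ fixed and replace $\xi(\k)$ by $t\,\xi(\k)$, $t\in[0,1]$. If no degenerate equilibrium occurs, then by (a) and the implicit function theorem the number of equilibria is finite and independent of $t$. This contradicts (b), which also excludes degeneracy at $t=0$.
\end{proof}

\section{Main results}
\label{secmain}

\begin{theorem}
\label{thm:main}
Let $\mX$ be a positive stoichiometric class of a reversible mass action network. The following are equivalent.
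\begin{itemize}
\item[(i)] For some rate constants, there are at least two equilibria on $\mX$.
\item[(ii)] For some rate constants, there are at least three nondegenerate equilibria on $\mX$.
\item[(iii)] For some rate constants, there is a degenerate equilibrium on $\mX$.
\item[(iv)] For some rate constants, there is a fold point on $\mX$.
\item[(v)] For some rate constants, there is a nondegenerate cusp point on $\mX$, unfolded by the two rate constants $\k_i^+,\k_i^-$ of one reversible reaction.
\end{itemize}
\end{theorem}
\begin{proof}
The implications (ii) $\Rightarrow$ (i) and (iv) $\Rightarrow$ (iii) are trivial. By Section~\ref{secLS}, (v) implies (ii) and (iv). By Lemma~\ref{lem:proper}(c), (i) implies (iii). The substance of the theorem is that (iii) implies (v), which follows from Lemmas~\ref{lem:B0}--\ref{lem:lift} below.
\end{proof}

\begin{remark}[Nondegenerate multistationarity]
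Whether multistationarity implies nondegenerate multistationarity was asked in \cite{JS}. In \cite{FHP} this is proved for nondegenerate networks which always have finitely many equilibria on each class. The implication (i) $\Rightarrow$ (ii) needs no finiteness assumption.
\end{remark}

\begin{theorem}
\label{thm:cont}
Let $(x^0,\k^0)$ be a degenerate equilibrium on a positive stoichiometric class $\mX$ of a reversible mass action network. Its connected component in the set of degenerate equilibria in $\mX\times\R^{2m}_+$ contains a point $(x,\k)$ which is not a fold point, and which satisfies $\xi(\k)=t\,\xi(\k^0)$ for some $t\in(0,1]$.
\end{theorem}

We first complete the proof of Theorem~\ref{thm:main}, and then prove Theorem~\ref{thm:cont}.

\subsection{An extremal state}
Assume (iii), so that degenerate states exist. Consider the degenerate states with the fewest active reactions. They form a closed set, since being inactive is a closed condition. By Lemma~\ref{lem:sign}(c), $\Theta(w)$ attains its minimum on this set. Fix a minimiser $(\mK,\mT,w)$, which we call the {\bf extremal state}. By Lemmas~\ref{lem:active} and \ref{lem:sign}(c), it has at least one active reaction, and $\Pi w\neq0$.

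\begin{lemma}[condition B0]
\label{lem:B0}
Let $q$ be a kernel vector and $\eta$ a cokernel vector of the extremal state. Then $\gamma_i\cdot q\neq0$ and $\eta_i\neq0$ for every active reaction $i$. Consequently, the linearisation has one-dimensional kernel.
\end{lemma}
\begin{proof}
Let $i$ be active, and let $\pi$ be the projection of $\R^m$ which sets the $i$th coordinate to zero. As $e_i\notin\mK$, $\pi$ is injective on $\mK$. So $\pi\mK$ is the limit of the subspaces obtained from $\mK$ by multiplying the $i$th coordinate by $t\to0^+$, and hence $\pi\mK\in\KK$. Since $\ee^{\pi w}-\bm1=\pi(\ee^w-\bm1)$, the triple $(\pi\mK,\mT,\pi w)$ is a state. In it, reaction $i$ is equilibrated, and all previously inactive reactions remain inactive. By minimality, this state is nondegenerate.

The matrices $L_{\pi w}$ and $L_w$ differ only in row $i$, which is $-\gamma_i^\top$ for $L_{\pi w}$. If $\gamma_i\cdot q=0$, then $L_{\pi w}q=\pi L_wq\in\pi\mK$, and $q$ is a kernel vector of the new state. If $\eta_i=0$, then $\eta\in(\pi\mK)^\perp$ and $\eta^\top L_{\pi w}=\eta^\top L_w$, and $\eta$ is a cokernel vector of the new state. Both are impossible.

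Finally, for active $i$ the linear form $q\mapsto\gamma_i\cdot q$ is injective on the kernel, which is therefore one-dimensional.
\end{proof}

Fix an active reaction $f$. By Lemma~\ref{lem:B0}, we may apply the reduction \eqref{eq:LS} to \eqref{eq:lim} at $\tau=0$, $\lambda_0=(w,0)$, with $c$ the class of $e_f$ in $\R^m/\mK$. This gives functions $\tau(s,\lambda)$ and $\varphi(s,\lambda)$, and covectors $\eta(s)\in\mK^\perp$. Define
\[
u(s):=\ln(\bm1+\tau(s,\lambda_0))\,,\qquad w(s):=w-\Gamma^\top u(s)\,,\qquad \psi_i(s):=\eta_i(s)\,\ee^{y_i'\cdot u(s)}\,.
\]
By \eqref{eq:philambda} and \eqref{eq:j},
\begin{equation}
\label{eq:unfold}
\varphi_{a_i}(s,\lambda_0)=\psi_i(s)\,\ee^{w_i(s)}\,,\qquad \varphi_{b_i}(s,\lambda_0)=\psi_i(s)\big(\ee^{w_i(s)}-1\big)\,.
\end{equation}
Below, $\dot w,\ddot w,\dot\psi,\ddot\psi$ denote derivatives with respect to $s$, and all quantities are evaluated at $(0,\lambda_0)$ unless stated otherwise. We record three facts.
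\begin{itemize}
\item[(F1)] $\dot w$ and $\ddot w$ lie in $\im\Gamma^\top$, by the definition of $w(s)$.
\item[(F2)] If $i$ is active, then $\psi_i\neq0$ and $\dot w_i\neq0$. This is Lemma~\ref{lem:B0}, since $\dot u$ is a kernel vector and $\eta(0)$ is a cokernel vector.
\item[(F3)] If $i$ is equilibrated, then $w_i(s)\equiv0$. Indeed, $j(u(s);w,0)\in\mK+\R e_f$, so its $i$th entry vanishes.
\end{itemize}

\subsection{The main lemmas}

\begin{lemma}[condition B5]
\label{lem:B5}
$\varphi_{a_f}\varphi_{sb_f}-\varphi_{b_f}\varphi_{sa_f}\neq0$.
\end{lemma}
\begin{proof}
By \eqref{eq:unfold}, this expression equals $\psi_f^2\,\ee^{w_f}\dot w_f$, which is nonzero by (F2).
\end{proof}

It follows that $d\varphi$ and $d\varphi_s$ are linearly independent, so that $\Sigma:=\{\varphi=\varphi_s=0\}$ is a smooth manifold near $(0,\lambda_0)$. By Lemma~\ref{lem:recentre}, each point $(s,a,b)\in\Sigma$ gives a degenerate state which has the same active reactions as the extremal state, and has drive $\Theta(a)$. Therefore \emph{the function $(s,a,b)\mapsto\Theta(a)$ has a local minimum on $\Sigma$ at $(0,\lambda_0)$}. So there are Lagrange multipliers $\alpha,\beta$ such that
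\[
\mathcal{L}(s,a,b):=\Theta(a)-\alpha\varphi-\beta\varphi_s
\]
has a critical point at $(0,\lambda_0)$, with Hessian positive semidefinite on the tangent space to $\Sigma$.

\begin{lemma}[condition B2]
\label{lem:B2}
We have $\beta\neq0$ and $\varphi_{ss}=0$. Moreover, every active reaction $i$ satisfies $w_i\neq0$ and
\begin{equation}
\label{eq:first}
\frac{\dot\psi_i}{\psi_i}=-\frac{\alpha}{\beta}-\frac{\ee^{w_i}}{\ee^{w_i}-1}\,\dot w_i\,.
\end{equation}
\end{lemma}
\begin{proof}
The gradient of $\Theta$ at $w$ is $\Pi w\neq0$, so $(\alpha,\beta)\neq(0,0)$. By \eqref{eq:unfold}, the equation $\mathcal{L}_{b_i}=0$ reads
\begin{equation}
\label{eq:Lb}
(\alpha\psi_i+\beta\dot\psi_i)(\ee^{w_i}-1)+\beta\,\psi_i\,\ee^{w_i}\dot w_i=0\,.
\end{equation}
If $\beta=0$, then \eqref{eq:Lb} and (F2) give $w_i=0$ for all active $i$, contrary to Lemma~\ref{lem:active}. So $\beta\neq0$. As $\varphi_s=0$, the equation $\mathcal{L}_s=0$ gives $\varphi_{ss}=0$. For active $i$, the last term of \eqref{eq:Lb} is nonzero. Hence $w_i\neq0$, and \eqref{eq:first} follows.
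\end{proof}

\begin{lemma}[condition B4]
\label{lem:B4}
$\varphi_{sss}\neq0$.
\end{lemma}
\begin{proof}
As $\varphi_s=\varphi_{ss}=0$, the tangent space to $\Sigma$ is $\R\partial_s\oplus T$, where $T:=\ker\varphi_\lambda\cap\ker\varphi_{s\lambda}$. Suppose that $\varphi_{sss}=0$. Then $\mathcal{L}_{ss}=-\alpha\varphi_{ss}-\beta\varphi_{sss}=0$. By semidefiniteness, $\mathcal{L}_{s\lambda}=-\alpha\varphi_{s\lambda}-\beta\varphi_{ss\lambda}$ vanishes on $T$. Since $\beta\neq0$, so does $\varphi_{ss\lambda}$. Hence there are constants $\mu_0,\mu_1$ such that
\[
\varphi_{ss\lambda}=\mu_0\,\varphi_\lambda+\mu_1\,\varphi_{s\lambda}\,.
\]
By \eqref{eq:unfold}, the relation $\ddot h=\mu_0h+\mu_1\dot h$ therefore holds at $s=0$ both for $h=\psi_i\ee^{w_i}$ and for $h=\psi_i$. Dividing the first relation by $\ee^{w_i}$ and subtracting the second gives
\[
2\dot\psi_i\dot w_i+\psi_i(\ddot w_i+\dot w_i^2)=\mu_1\psi_i\dot w_i\,.
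\]
Let $z:=\ddot w-(\mu_1+2\alpha/\beta)\,\dot w$. For active $i$, we divide the last equation by $\psi_i$ and substitute \eqref{eq:first} to obtain
\[
z_i=\frac{\ee^{w_i}+1}{\ee^{w_i}-1}\,\dot w_i^2\,.
\]
So for active $i$, $z_i$ is nonzero and has the sign of $\ee^{w_i}-1$. For equilibrated $i$, $z_i=0$ by (F3).

Define $v\in\R^m$ by $v_i=z_i$ for negligible $i$, and $v_i=\ee^{w_i}-1$ otherwise. Then $v\in\mK$, since it differs from $\ee^w-\bm1$ only on negligible reactions. Also $z_iv_i>0$ whenever $z_i\neq0$, and $z\in\im\Gamma^\top$ by (F1). Lemma~\ref{lem:sign}(a) gives $z=0$, which contradicts $z_f\neq0$.
\end{proof}

We have found a nondegenerate cusp point of the limiting equations, unfolded by $a_f,b_f$. It remains to return to the network.

\begin{lemma}
\label{lem:lift}
The system \eqref{eq:ODE} has a nondegenerate cusp point on $\mX$, unfolded by $\k_f^+,\k_f^-$.
\end{lemma}
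\begin{proof}
Choose an $r\times m$ matrix $P_0$ with kernel $\mK$, and an $n\times r$ matrix $B_0$ with image $\mT$. For $(P,B)$ near $(P_0,B_0)$, consider the map
\[
\zeta\mapsto P\,j(\ln(\bm1+B\zeta);a,b)\,,\qquad \zeta\in\R^r\,.
\]
Treating $(P,B)$ as further parameters in \eqref{eq:LS}, we obtain a reduced function $\varphi$ which depends smoothly on them. At the extremal state, the Jacobian determinant of $(\varphi,\varphi_s,\varphi_{ss})$ with respect to $(s,a_f,b_f)$ equals
\[
\varphi_{sss}\,(\varphi_{a_f}\varphi_{sb_f}-\varphi_{b_f}\varphi_{sa_f})\neq0\,.
\]
By the implicit function theorem, a solution of $\varphi=\varphi_s=0$ satisfying \eqref{eq:cusp} persists for all $(P,B)$ near $(P_0,B_0)$. Physical pairs are dense in $\KK\times\TT$, so we can choose $(P,B)$ with $(\ker P,\im B)$ physical. Now apply \eqref{eq:subs}, under which $(a_f,b_f)$ are coordinates for $(\k_f^+,\k_f^-)$.
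\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Continuation of folds}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
We first claim that $\eta\circ(\ee^w-\bm1)\neq0$ for every cokernel vector $\eta$ of every degenerate state. Otherwise $w_i=0$ whenever $\eta_i\neq0$, so that $0=\eta\cdot L_wq=-\eta\cdot\Gamma^\top q$ for all $q\in\mT$. By Lemma~\ref{lem:sign}(b), $\eta$ is then orthogonal to $\im\Gamma^\top$ as well as to $\mK$, and Lemma~\ref{lem:sign}(a) gives $\eta=0$. This proves the claim.

Write $\xi^0:=\xi(\k^0)$. The pairs consisting of a degenerate state with $\Theta(w)\leq\Theta(\xi^0)$ and a unit cokernel vector form a compact set. So there is a constant $C$ such that, on these states,
\begin{equation}
\label{eq:uniform}
|\eta\circ\ee^w|\leq C\,|\eta\circ(\ee^w-\bm1)|\,.
\end{equation}

Let $\mF\subseteq\mX\times\R^{2m}_+$ be the set of fold points. We may assume that $(x^0,\k^0)\in\mF$. Use $(\xi,\omega):=(\xi(\k),\ln\k^-)$ as coordinates for $\k$; by \eqref{eq:subs}, these differ from $(a,b)$ by a translation. Near a fold point, the equation $\varphi_s=0$ determines $s$. So $\mF$ is a smooth manifold, and projects locally diffeomorphically onto a hypersurface in parameter space. By \eqref{eq:philambda} and \eqref{eq:j}, this hypersurface has normal
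\[
(\nu_1,\nu_2):=\big(\eta\circ\ee^w,\ \eta\circ(\ee^w-\bm1)\big)\,,
\]
where $\eta$ is a cokernel vector of the state defined by the fold point. The velocity
\[
\frac{d\xi}{d\theta}=-\xi^0\,,\qquad \frac{d\omega}{d\theta}=\frac{\nu_1\cdot\xi^0}{|\nu_2|^2}\,\nu_2
\]
is orthogonal to $(\nu_1,\nu_2)$ and independent of the scaling of $\eta$. It therefore lifts to a smooth vector field on $\mF$.

Follow the integral curve from $(x^0,\k^0)$. Along it $\xi=(1-\theta)\xi^0$. By Lemma~\ref{lem:proper}(b) the curve cannot reach $\theta=1$, so its maximal forward interval is $[0,\theta_*)$ with $\theta_*\leq1$. By \eqref{eq:uniform}, $|d\omega/d\theta|\leq C|\xi^0|$ on this interval. Hence $\k$ stays in a compact set, and by Lemma~\ref{lem:proper}(a) so does $x$. As $\theta\to\theta_*$, the curve thus accumulates at a degenerate equilibrium in the same connected component. This point is not in $\mF$, since otherwise the curve could be extended. It has $\xi=(1-\theta_*)\xi^0$, and $\theta_*<1$ by Lemma~\ref{lem:proper}(b).
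\end{proof}

\section{Weakly reversible networks}
\label{secweak}

A network is {\bf weakly reversible} if each reaction lies on a directed cycle of reactions. Many results about reversible networks extend to this class. Theorems~\ref{thm:main} and \ref{thm:cont} do not.

\begin{theorem}
\label{thm:weak}
There is a full-rank mass action network of deficiency two, consisting of a single directed cycle of reactions, with the following properties. It admits three nondegenerate positive equilibria. For all rate constants, every degenerate positive equilibrium is a fold point.
\end{theorem}

Deficiency two is the least possible for a single cycle, by the deficiency one theorem \cite{Feinberg}. To prove Theorem~\ref{thm:weak}, we identify a family of Gale dual equations which arise from cycles, and then approximate a planar map whose singular set consists of circles of folds.

\subsection{Cycles with prescribed dual equations}
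Let $Y:=(-1,1)^2$ and $\Delta:=\{Q\in\R^2:|Q|<1/2\}$. For a closed polygonal path $\mathbf{Q}=(Q_0,Q_1,\ldots,Q_N)$ with rational vertices and $Q_0=Q_N=0$, write
\[
R_{\mathbf{Q}}(\alpha):=\sum_{i=1}^N(Q_i-Q_{i-1})\ln(1+\alpha\cdot Q_i)\,.
\]
The path $(0,e_1,0,-e_1,0,e_2,0,-e_2,0)$ gives the map
\[
\Psi_0(\alpha):=\left(\ln\frac{1+\alpha_1}{1-\alpha_1},\ \ln\frac{1+\alpha_2}{1-\alpha_2}\right),
\]
whose Jacobian matrix on $Y$ is diagonal, with diagonal entries at least $2$. For a path in $\Delta$, $R_{\mathbf{Q}}$ is smooth on $\overline Y$.

\begin{lemma}
\label{lem:cycle}
Let $\mathbf{Q}$ be a path as above in $\Delta$, and let $\Psi:=\Psi_0+R_{\mathbf{Q}}$. There is a full-rank cycle of deficiency two, and a surjection $\k\mapsto p(\k)\in\R^2$, such that the positive equilibria at $\k$ correspond bijectively to the solutions $\alpha\in Y$ of $\Psi(\alpha)=p(\k)$. The correspondence preserves degeneracy and the property of being a fold point.
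\end{lemma}
\begin{proof}
Concatenate the path defining $\Psi_0$ with $\mathbf{Q}$, and denote the vertices of the resulting path again by $Q_i$, with indices modulo its length $N$. Let $W$ be the $2\times N$ matrix with columns $Q_i-Q_{i-1}$. It has rank $2$, and $W\bm1=0$. Choose an $N\times(N-3)$ integer matrix $A$ such that the columns of $[A\,|\,\bm1]$ are a basis of $\ker W$. Adding multiples of $\bm1$ to its columns, we may take $A$ to be nonnegative.

The rows $y_1,\ldots,y_N$ of $A$ affinely span $\R^{N-3}$, and their affine dependencies are the vectors in the row space of $W$. Because of the first eight steps of the path, each nonzero dependency has at least four nonzero entries, so the $y_i$ are distinct. The cycle $y_1\to y_2\to\cdots\to y_N\to y_1$ thus has full rank $N-3$, and deficiency $(N-1)-(N-3)=2$.

A vector $v$ of reaction rates satisfies $\sum_iv_i(y_{i+1}-y_i)=0$ if and only if $(v_i-v_{i-1})_i$ is an affine dependency of the $y_i$. This holds if and only if $v_i$ is an affine function of $Q_i$. So the positive flux cone consists of the positive multiples of the vectors $h(\alpha):=(1+\alpha\cdot Q_i)_i$, $\alpha\in Y$.

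The dual equations are therefore $h(\alpha)^W=\k^W$. By \cite[Theorem 3.21]{BF}, their solutions correspond bijectively to the positive equilibria, and the kernels of the two linearisations have the same dimension. By the main theorem of \cite[Section 5]{Banaji}, when this dimension is one, condition B2 holds for one system if and only if it holds for the other. Taking logarithms preserves these properties \cite[Section 3.5]{Banaji}, and gives $\Psi(\alpha)=W\ln\k=:p(\k)$.
\end{proof}

Write $\alpha^\perp:=(-\alpha_2,\alpha_1)$.

\begin{lemma}
\label{lem:dense}
For every smooth function $\omega$ on $\R^2$, the map $\alpha\mapsto\omega(\alpha)\,\alpha^\perp$ is a limit in $C^2(\overline Y,\R^2)$ of maps $R_{\mathbf{Q}}$ with $\mathbf{Q}$ in $\Delta$.
\end{lemma}
\begin{proof}
Let $\mG$ be the closure of the set of these $R_{\mathbf{Q}}$. It is closed under addition, by concatenation of paths. Each $R_{\mathbf{Q}}$ is a Riemann sum, so $\mG$ contains $\oint\ln(1+\alpha\cdot Q)\,dQ$ for every piecewise smooth closed curve in $\Delta$; the curve may be joined to $0$ by a segment traversed in both directions. For the positively oriented boundary of a disc $O$, Green's theorem gives
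\[
\oint_{\partial O}\ln(1+\alpha\cdot Q)\,dQ=\alpha^\perp\iint_O\frac{dQ_1\,dQ_2}{1+\alpha\cdot Q}\,.
\]
Given $t\in\R$ and $Q\in\Delta$, traverse $k$ times the circle about $Q$ enclosing area $|t|/k$, with orientation given by the sign of $t$. Letting $k\to\infty$ shows that $t\,\alpha^\perp/(1+\alpha\cdot Q)\in\mG$. So $\mG$ contains the closed linear span of these maps. Differentiating with respect to $Q$ at $Q=0$ shows that this span contains $\omega(\alpha)\alpha^\perp$ for every polynomial $\omega$. Polynomials approximate smooth functions in $C^2(\overline Y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}
Call a $C^2$ map from the closed unit disc to $\R^2$ {\bf good} if all its singular points are fold points, and some value has three nondegenerate preimages in the open disc. This is a $C^2$-open condition. Indeed, let $J$ and $B$ be the first and second derivatives at a point. The point is singular and not a fold point exactly when there are unit vectors $q,\eta$ with $Jq=0$, $\eta^\top J=0$ and $\eta\cdot B(q,q)=0$. This is a closed condition on $(J,B)$.

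Let $\chi_0$ be a nonzero smooth function with compact support in $(0,1)$, let $\chi:=t\chi_0$ with $t>0$, and define
\[
\Phi(\beta):=\beta+\chi(|\beta|)\,\beta^\perp\,.
\]
This map is the identity near $0$. In polar coordinates it is
\[
(\rho,\vartheta)\mapsto\big(H(\rho),\ \vartheta+\arctan\chi(\rho)\big)\,,\qquad H(\rho):=\rho\sqrt{1+\chi(\rho)^2}\,.
\]
We have $(H^2)'=2\rho\,(1-t^2k(\rho))$, where $k:=-(\rho^2\chi_0^2)'/(2\rho)$ has compact support and takes some positive values. By Sard's theorem, we can choose $t$ so that $t^{-2}$ is a regular value attained by $k$. Then $H$ has critical points, and they are all nondegenerate. As $H(\rho)=\rho$ near $0$ and near $1$, $H$ has a local maximum followed by a local minimum, and takes some regular value at least three times in $(0,1)$. Hence $\Phi$ is good.

For $0<\varepsilon<1$, let $\omega(\alpha):=2\chi(|\alpha|/\varepsilon)$ and $\Psi_*(\alpha):=\Psi_0(\alpha)+\omega(\alpha)\alpha^\perp$. As $\varepsilon\to0$, the maps $\beta\mapsto\Psi_*(\varepsilon\beta)/(2\varepsilon)$ converge to $\Phi$ in $C^2$ on the closed unit disc. Fix $\varepsilon$ so small that this rescaled map is good. By Lemma~\ref{lem:dense}, we can choose $\mathbf{Q}$ in $\Delta$ such that $\Psi:=\Psi_0+R_{\mathbf{Q}}$ satisfies the following:
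\begin{itemize}
\item the map $\beta\mapsto\Psi(\varepsilon\beta)/(2\varepsilon)$ is good;
\item the derivative of $R_{\mathbf{Q}}$ has norm less than $1$ on $\{\alpha\in Y:|\alpha|\geq\varepsilon\}$, where $\omega$ vanishes.
\end{itemize}
By the second property, $\Psi$ has no singular points in $Y$ with $|\alpha|\geq\varepsilon$. So all its singular points in $Y$ are fold points, and some value has three nondegenerate preimages. Lemma~\ref{lem:cycle} now provides the network. \qed

\section{Some corollaries and conclusions}
\label{seccor}

\subsection{Bifurcations and thresholds}
A degenerate equilibrium is {\bf simply degenerate} if zero is an algebraically simple eigenvalue and no other eigenvalue lies on the imaginary axis. This is the one further condition (B1 in \cite{Banaji}) which turns a nondegenerate cusp point into a cusp bifurcation of the flow. It is not detected by the dual equations. Theorem~\ref{thm:main} immediately gives the following.

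\begin{corollary}
\label{cor:dynamic}
Suppose that all degenerate equilibria on a positive stoichiometric class $\mX$ of a reversible network are simply degenerate. Then the network admits multiple equilibria on $\mX$ if and only if it admits a nondegenerate cusp bifurcation on $\mX$, unfolded by the rate constants.
\end{corollary}

The hypothesis holds for all networks of rank one. It also holds whenever the second additive compound of the reduced Jacobian matrix is nonsingular at positive equilibria, which is the test used in \cite[Example 3]{Banaji}.

The next corollary shows that the absence of cusps in a nondegenerately multistationary network is always due to missing reverse reactions.

\begin{corollary}
\label{cor:completion}
Suppose that an arbitrary mass action network admits two nondegenerate equilibria on a positive stoichiometric class. Then the network obtained by adding all missing reverse reactions has a nondegenerate cusp point on this class, unfolded by the rate constants.
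\end{corollary}
\begin{proof}
Adding reverse reactions does not change the stoichiometric classes. If their rate constants are small, both equilibria persist by the implicit function theorem. Now apply Theorem~\ref{thm:main}.
\end{proof}

Combining Lemma~\ref{lem:proper}(c) with Theorem~\ref{thm:cont} extends the observation in Example~\ref{ex:schlogl}: lower bounds on the driving force which hold at higher degeneracies also hold throughout the multistationary region.

\begin{corollary}
If a reversible network has two equilibria on a positive stoichiometric class $\mX$ at $\k$, then it has a degenerate equilibrium on $\mX$ which is not a fold point, at some $\k'$ with $\xi(\k')=t\,\xi(\k)$, $t\in(0,1]$.
\end{corollary}

\subsection{Enzyme kinetics}
In many models of enzymatic reactions, both directions of a reaction share a saturation factor. Reversible Michaelis--Menten kinetics, with fixed Michaelis constants, is an example.

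\begin{proposition}
Theorems~\ref{thm:main} and \ref{thm:cont} remain true if the net rate of reaction $i$ is
\[
\frac{\k_i^+x^{y_i}-\k_i^-x^{y_i'}}{N_i(x)}\,,
\]
where each $N_i$ is a fixed nonzero polynomial with nonnegative coefficients.
\end{proposition}
\begin{proof}
We have $N_i(x\circ\ee^u)/N_i(x)=\sum_\nu c_{i\nu}(x)\,\ee^{\nu\cdot u}$, where $\nu$ runs over the exponents of $N_i$, and the weights $c_{i\nu}(x)$ are nonnegative with sum $1$. Replace $\TT$ by the closure of the set of pairs $(D_x^{-1}S,c(x))$, $x\in\mX$, which is again compact. Divide $j_i$ by $\sum_\nu c_{i\nu}\ee^{\nu\cdot u}$, and multiply both rate constants in \eqref{eq:subs} by $N_i(x_0)$.

In Lemma~\ref{lem:recentre}, the new weights are proportional to $c_{i\nu}\ee^{\nu\cdot u}$. They are the limit of $c(\tilde x^k)$, so the lemma still holds. In all other steps, the only change is that $\ee^{y_i'\cdot u}$ is replaced by another smooth positive function of $u$, which equals $1$ at $u=0$ and depends smoothly on $c$. Its gradient at $0$ replaces $y_i'$ in $L_w$, and $c$ joins the parameters $(P,B)$ in Lemma~\ref{lem:lift}. No argument uses any other property of this factor.
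\end{proof}

\subsection{Closing remarks}
For reversible networks, the search for multistationarity and the search for cusps are the same problem. In particular, by the main theorem of \cite{Banaji}, such a network is multistationary on a class exactly when its dual equations have a solution satisfying B0, B2, B4 and B5.

We leave two questions open. The first is whether the cusp point in Theorem~\ref{thm:main} can always be chosen simply degenerate, which would remove the hypothesis from Corollary~\ref{cor:dynamic}. The second concerns Theorem~\ref{thm:weak}, whose proof gives no useful control of the number of species or the molecularity: is there a bimolecular, weakly reversible, multistationary network with no cusp point?

\end{document}
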